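\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{oproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathscr{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Concavity and boundary regularity of the variational mean curvature]
{Weighted power concavity and optimal boundary regularity\\ of the variational mean curvature}
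\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $-\Delta_1u=a(x)u^{-\gamma}$, $\gamma>0$, with zero Dirichlet datum in a bounded domain
$\Omega\subset\R^N$, so that $-au^{-\gamma}$ is the weighted variational mean curvature of $\Omega$. For convex
$\Omega$ and $a\equiv1$, Gallo, Petitta and Squassina proved that $u^\gamma$ is concave, hence locally Lipschitz.
We improve both conclusions. For each $\theta\in[-1,+\infty]$, we show that $u$ is
$\frac{\theta\gamma}{1+\theta}$-concave on every convex domain if and only if $a$ is $\theta$-concave. The concavity
comes from an inequality of Borell--Brascamp--Lieb type, valid on arbitrary Lipschitz domains. We then prove, again
without convexity and for suitably regular weights, that $u\in C(\overline\Omega)$ if $\partial\Omega$ is of class $C^2$,
and that $u\in C^{0,m/(m+2)}(\overline\Omega)$ if $\partial\Omega$ is of class $C^{2+m}$, $0<m\le2$. Both statements are
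sharp in every dimension. For convex $\Omega$ and $a\equiv1$ we also characterize the boundary points of continuity,
and we show that $u$ is globally Lipschitz only if $\Omega$ is calibrable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary, and let $a:\Omega\to(0,+\infty)$ be
bounded and continuous; we call $(\Omega,a)$ an \emph{admissible pair}. For $\lambda>0$ we denote by $\Omega_\lambda$ a
minimizer of
\begin{equation}\label{eq_J}
J_\lambda(E):=P(E)-\lambda\, a(E),\qquad a(E):=\int_Ea\,dx,
\end{equation}
among the sets $E\subset\Omega$, where $P$ is the perimeter in $\R^N$. The sets $\Omega_\lambda$ increase with $\lambda$,
and they are empty below the Cheeger constant $h_a(\Omega):=\inf_{E\subset\Omega}P(E)/a(E)$. We set
\begin{equation}\label{eq_rho}
\rho(x):=\sup\{1/\lambda\mid \lambda\in\mathbb Q,\ x\in\Omega_\lambda\},\qquad H_{\Omega,a}:=-\frac a\rho .
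\end{equation}
The function $H_{\Omega,a}$ is the weighted \emph{variational mean curvature} of $\Omega$ \cite{BGT87,GoMa94}; when
$a\equiv1$ we write $H_\Omega$ and $h(\Omega)$. It is tied to the singular problem
\begin{equation}\label{eq_P}
\begin{cases}
-\Delta_1u=a(x)\,u^{-\gamma}&\hbox{in }\Omega,\\
u=0&\hbox{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_1u=\dv(Du/|Du|)$ and $\gamma>0$: the only solution is $u=\rho^{1/\gamma}$ (Proposition \ref{prop_sol}).
The boundary condition holds in a relaxed sense, and $u$ usually has a positive trace. Pointwise values of $\rho$ and
$u$ are always understood as essential lower limits. By Theorem \ref{thm_rep} this modifies them only on a null set,
and it selects the continuous representative when there is one.

For convex $\Omega$ and $a\equiv1$, Alter and Caselles \cite{AlCa09} showed that $H_\Omega$ is concave. Gallo, Petitta and
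Squassina \cite[Theorem 1.1 and Corollary 1.6]{GPS26} recently proved, by letting $p\to1$ in the corresponding
$p$-Laplace problem, the stronger fact that $u^\gamma=-1/H_\Omega$ is concave; in particular $u\in Lip_{loc}(\Omega)$.
Their work leaves two questions about this theorem. The first concerns weights. They expect $u$ to be
$\frac{\theta\gamma}{1+\theta}$-concave if $a$ is $\theta$-concave with $\theta\ge1$, but their weighted result for $p>1$
does not survive the limit \cite[Section 5.2, Open Problems 2 and 5]{GPS26}. The second concerns the boundary. They ask
when $u$ is continuous up to $\partial\Omega$ or globally Lipschitz, and in particular whether $\partial\Omega\in C^{1,1}$
suffices for continuity \cite[Remark 1.2 and Open Problem 4]{GPS26}. They obtain continuity for polytopes, and give
planar examples which limit the possible H\"older exponents. For non-convex $C^{1,\alpha}$ domains, integrability
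of $H_\Omega$ is studied in \cite{ScSc26}.

\smallskip
In this paper we answer both questions. Given $t\in(0,1)$ and $b_0,b_1>0$, let
\[
M_\theta(b_0,b_1):=\big((1-t)b_0^\theta+tb_1^\theta\big)^{1/\theta},
\]
with $M_0$ the weighted geometric mean, $M_{+\infty}=\max$ and $M_{-\infty}=\min$. A positive function $f$ is
\emph{$\theta$-concave} if $f((1-t)x+ty)\ge M_\theta(f(x),f(y))$ for all $x,y,t$. For $\theta\in[-1,+\infty]$ we put
\[
\theta^*:=\frac{\theta}{1+\theta}\in[-\infty,1].
\]

\begin{theorem}[Optimal power concavity]\label{thm_conc}
Let $U\subset\R^N$ be open and convex, let $a:U\to(0,+\infty)$ be continuous, and let $\gamma>0$ and
$\theta\in[-1,+\infty]$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $a$ is $\theta$-concave in $U$;
\item[$(ii)$] for every bounded convex open set $\Omega\subset U$ on which $a$ is bounded, the solution of \eqref{eq_P} is
$\gamma\theta^*$-concave.
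\end{itemize}
\end{theorem}

The concavity theorem of \cite{GPS26} is the implication $(i)\Rightarrow(ii)$ for $\theta=+\infty$, and the statement
expected there is the same implication for $\theta\ge1$. For $\theta=0$ we find that log-concave weights give
log-concave solutions. For $\theta=-1$ we find that all solutions have convex superlevel sets exactly when $1/a$ is
convex. Thus the range of $\theta$ cannot be enlarged, and the exponent is optimal for each individual weight.

The implication $(i)\Rightarrow(ii)$ is the diagonal case of an inequality which requires no convexity.

\begin{theorem}[A Borell--Brascamp--Lieb type inequality]\label{thm_BBL}
Let $t\in(0,1)$, $\gamma>0$ and $\theta\in[-1,+\infty]$. Let $(\Omega^0,a_0)$, $(\Omega^1,a_1)$, $(\Omega,a)$ be admissible
pairs with $(1-t)\Omega^0+t\Omega^1\subset\Omega$ and
\[
a((1-t)x_0+tx_1)\ge M_\theta\big(a_0(x_0),a_1(x_1)\big)\qquad\hbox{for all }x_0\in\Omega^0,\ x_1\in\Omega^1.
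\]
Then the corresponding solutions of \eqref{eq_P} satisfy
\[
u((1-t)x_0+tx_1)\ge M_{\gamma\theta^*}\big(u_0(x_0),u_1(x_1)\big)\qquad\hbox{for all }x_0\in\Omega^0,\ x_1\in\Omega^1.
\]
\end{theorem}

Since $\sup u^\gamma=1/h_a(\Omega)$, we obtain the following inequality. For convex sets and unit weights it is
\cite[Lemma 4.4]{Fto25}.

\begin{corollary}[Weighted Cheeger constants]
Under the assumptions of Theorem \ref{thm_BBL},
\[
\frac1{h_a(\Omega)}\ge M_{\theta^*}\Big(\frac1{h_{a_0}(\Omega^0)},\frac1{h_{a_1}(\Omega^1)}\Big).
\]
\end{corollary}

We turn to global regularity. For $\sigma>0$ we write $\CC^\sigma:=C^{k,\sigma-k}$, where $k$ is the integer with
$k<\sigma\le k+1$; for instance $\CC^2=C^{1,1}$ and $\CC^4=C^{3,1}$. Regularity on $\overline\Omega$ always refers to the
extension by continuity from $\Omega$.

\begin{theorem}[Optimal regularity up to the boundary]\label{thm_reg}
Let $\Omega\subset\R^N$ be open and bounded, not necessarily convex. Let $a$ be positive and H\"older continuous on
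$\overline\Omega$, let $\gamma>0$, and let $u$ solve \eqref{eq_P}.
\begin{itemize}
\item[$(i)$] If $\partial\Omega\in C^2$, then $u,H_{\Omega,a}\in C(\overline\Omega)$.
\item[$(ii)$] If $\partial\Omega\in\CC^{2+m}$ and $a\in\CC^m(\overline\Omega)$ with $m\in(0,2]$, then
$u,H_{\Omega,a}\in C^{0,\frac m{m+2}}(\overline\Omega)$.
\item[$(iii)$] For every $N\ge2$, already for convex $\Omega$ and $a\equiv1$, statement $(i)$ is false with $C^{1,1}$ in
place of $C^2$, and the exponent in $(ii)$ cannot be increased for any $m\in(0,2]$.
\end{itemize}
\end{theorem}

So \cite[Open Problem 4]{GPS26} has a negative answer as stated, and a positive one for $C^2$ domains. The exponent
$\frac m{m+2}$ appears in the planar examples of \cite[Example A.1]{GPS26}; Theorem \ref{thm_reg} shows that those
examples are the worst possible.

For convex domains we can say more, with no smoothness assumption. Let $\kappa$ be the normalized classical mean
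curvature of $\partial\Omega$. For $x\in\partial\Omega$ set
\[
\kappa^*(x):=\lim_{s\to0^+}\ \operatorname*{ess\,sup}_{\partial\Omega\cap B_s(x)}\kappa
\]
if $\partial\Omega$ is of class $C^{1,1}$ near $x$, and $\kappa^*(x):=+\infty$ otherwise. Recall that a convex $\Omega$ is
\emph{calibrable} if and only if $H_\Omega$ is constant in $\Omega$ \cite{ACC05}.

\begin{theorem}[Convex domains]\label{thm_convex}
Let $\Omega\subset\R^N$ be open, bounded and convex, $a\equiv1$ and $\gamma>0$.
\begin{itemize}
\item[$(i)$] For every $x\in\partial\Omega$,
\begin{equation}\label{eq_osc}
\limsup_{\Omega\ni y\to x}|H_\Omega(y)|=\max\Big\{\liminf_{\Omega\ni y\to x}|H_\Omega(y)|,\ (N-1)\kappa^*(x)\Big\}.
\end{equation}
Hence $u$ has a limit at $x$ if and only if $(N-1)\kappa^*(x)\le\inf\{\lambda\mid x\in\overline{\Omega_\lambda}\}$.
\item[$(ii)$] If $\Omega$ is not calibrable, there is $c>0$ such that, for all small $\delta>0$,
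\[
\sup\{|u(x)-u(y)|\mid x,y\in\Omega,\ |x-y|\le\delta\}\ge c\sqrt\delta .
\]
In particular $u$ is Lipschitz in $\Omega$ if and only if $\Omega$ is calibrable.
\end{itemize}
\end{theorem}

\begin{remark}[Methods and related work]
We do not use the $p$-Laplacian. Theorem \ref{thm_BBL} rests on a formula for $\rho$ in terms of compact subsets of the
cylinder $\Omega\times\R$ with mean curvature bounded from above. It plays, for all dimensions, domains and weights, the
role of the planar formula in \cite[Lemma 2.6]{GPS26}. Links between the Cheeger problem and surfaces in $\Omega\times\R$
go back to Giusti \cite{Giu78}, and long cylinders are studied by slicing in \cite{PrSa24}.

That curvature bounds combine harmonically under Minkowski addition is known for convex bodies \cite{AlCa09}. The
viscosity computation we use for it is the one behind the concavity principles of \cite{Ken85,ALL97,Sal15}. For the
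convexity of minimizers of the perimeter plus a convex potential, which corresponds to concave weights, see
\cite{CaCh06,DPG22,BDG26}.

The main step for Theorem \ref{thm_reg} is a barrier for the obstacle problem, obtained by averaging translates of a
Legendre transform. The averaging is modelled on the proximal average of convex analysis \cite{BGLW08}. The passage
from the boundary to the interior is a comparison with translates, as in \cite{Mer18}.
\end{remark}

\noindent\emph{Plan of the paper.} Section \ref{sec_prelim} identifies the solution of \eqref{eq_P} and recalls curvature
bounds in the viscosity sense. Section \ref{sec_rep} proves the representation formula and Theorems \ref{thm_conc} and
\ref{thm_BBL}. Section \ref{sec_bdry} proves Theorems \ref{thm_reg} and \ref{thm_convex}, and Section \ref{sec_open} lists what
remains open. The examples needed for Theorem \ref{thm_reg}$(iii)$ are in Appendix \ref{sec_ex}.

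\section{Preliminaries}\label{sec_prelim}

\noindent\emph{Notations.} Inclusions between sets of finite perimeter are meant up to null sets, and $\spt E$ is the
support of the measure $\chi_E\,dx$. We refer to \cite{Mag12} for compactness, lower semicontinuity, the coarea formula
and the submodularity inequality $P(E\cap F)+P(E\cup F)\le P(E)+P(F)$, which also holds relative to any open set. The
letters $c,C$ denote positive constants which may change from line to line. We shall use the following form of
H\"older's inequality \cite[Lemma 10.1]{Gar02}:
\begin{equation}\label{eq_holder}
M_1(s_0,s_1)\,M_\theta(b_0,b_1)\ge M_{\theta^*}(s_0b_0,s_1b_1)\qquad\hbox{for }\theta\in[-1,+\infty].
\end{equation}

\subsection{Weighted variational mean curvature and singular $1$-Laplace problems}

Let $(\Omega,a)$ be admissible. If $E$ minimizes $J_\lambda$ and $F$ minimizes $J_\mu$ with $\lambda<\mu$, comparison with
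$E\cap F$ and $E\cup F$ gives $(\mu-\lambda)a(E\setminus F)\le0$, that is $E\subset F$. Therefore
\begin{equation}\label{eq_level}
\{\rho>1/\lambda\}\subset E\subset\{\rho\ge1/\lambda\}\qquad\hbox{for every minimizer $E$ of }J_\lambda,
\end{equation}
and the three sets agree for all but countably many $\lambda$. Comparison with $\Omega$ gives
$P(\Omega_\lambda)+\lambda a(\Omega\setminus\Omega_\lambda)\le P(\Omega)$, so $\rho>0$ a.e. Moreover
$\operatorname{ess\,sup}\rho=1/h_a(\Omega)<+\infty$.

In the next definition $(z,Du)$ and $[z,\nu]$ are the pairing and the normal trace of Anzellotti \cite{Anz83}.

\begin{definition}[{see \cite{DGS19} and \cite[Section 2.2]{GPS26}}]
A function $u\in BV(\Omega)\cap L^\infty(\Omega)$, positive a.e.\ and with $g:=au^{-\gamma}\in L^1(\Omega)$, is a
\emph{solution} of \eqref{eq_P} if there is a vector field $z$ with $\|z\|_\infty\le1$ such that $-\dv z=g$ and
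$(z,Du)=|Du|$ in $\Omega$, and $u(1+[z,\nu])=0$ a.e.\ on $\partial\Omega$.
\end{definition}

The existence of $z$ is equivalent to
\begin{equation}\label{eq_sol}
\int_Eg\le P(E)\quad\hbox{for all }E\subset\Omega,\quad\hbox{with equality for $E=\{u>s\}$ and a.e.\ }s>0.
\end{equation}
Indeed, for $w\in BV(\Omega)\cap L^\infty(\Omega)$ Green's formula reads
$\int_\Omega gw=\int_\Omega(z,Dw)-\int_{\partial\Omega}w[z,\nu]$. Taking $w=\chi_E$ and $w=u$, and using the coarea formula,
we get \eqref{eq_sol}. Conversely, the inequality in \eqref{eq_sol} gives $|\int gw|\le\int|\nabla w|$ for
$w\in C_c^\infty(\Omega)$, so the Hahn--Banach theorem provides $z$ with $\|z\|_\infty\le1$ and $-\dv z=g$. The equality in
\eqref{eq_sol} gives $\int gu=|Du|(\Omega)+\int_{\partial\Omega}u$, and then Green's formula forces the two remaining conditions.

For convex $\Omega$ and $a\equiv1$ the following fact is in \cite[Section 2.3]{GPS26}. The summation in the proof is that
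of \cite{BGT87}.

\begin{proposition}\label{prop_sol}
For every admissible pair and every $\gamma>0$, the unique solution of \eqref{eq_P} is $u=\rho^{1/\gamma}$.
\end{proposition}

\begin{proof}
Let $u$ be a solution and $\lambda=s^{-\gamma}$. Then $\{u>s\}=\{g<\lambda a\}$, so for a.e.\ $s$ and all $E\subset\Omega$
\[
J_\lambda(E)\ge\int_E(g-\lambda a)\ge\int_{\{u>s\}}(g-\lambda a)=J_\lambda(\{u>s\}).
\]
By \eqref{eq_level}, $u^\gamma=\rho$ a.e.

Now let $u:=\rho^{1/\gamma}$, so that $g=a/\rho$. This function is bounded, and it is in $BV(\Omega)$ because
$P(\Omega_\lambda)\le P(\Omega)$. For $\lambda<\lambda'$ and $E\subset\Omega$, minimality and submodularity give
\begin{gather*}
\lambda\,a\big(E\cap\Omega_{\lambda'}\setminus\Omega_\lambda\big)\le P\big(\Omega_\lambda\cup(E\cap\Omega_{\lambda'})\big)-P(\Omega_\lambda)
\le P(E\cap\Omega_{\lambda'})-P(E\cap\Omega_\lambda),\\
P(\Omega_{\lambda'})-P(\Omega_\lambda)\le\lambda'a(\Omega_{\lambda'}\setminus\Omega_\lambda).
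\end{gather*}
Moreover $\lambda a\le g\le\lambda'a$ on $\Omega_{\lambda'}\setminus\Omega_\lambda$. We sum over the levels $\mu\sigma^{-j}$,
$j\ge0$, and let $\sigma\to1^+$. This yields $\int_{E\cap\Omega_\mu}g\le P(E\cap\Omega_\mu)$ and
$P(\Omega_\mu)\le\int_{\Omega_\mu}g$. Finally $P(E\cap\Omega_\mu)\le P(E)$, since $P(E\cup\Omega_\mu)\ge P(\Omega_\mu)$. As $\mu$ is
arbitrary, $g\in L^1(\Omega)$ and \eqref{eq_sol} holds.
\end{proof}

\subsection{Mean curvature bounds in the viscosity sense}

We work in $\R^d$. The next definition and lemma are standard, see \cite{CaCo93,Whi16} and \cite[Lemma 2.4]{LNS17}.

\begin{definition}\label{def_visc}
Let $K\subset\R^d$ be closed, $U\subset\R^d$ open and $f\in C(U)$. We write $\HH(K)\le f$ in $U$ if
$\Delta_1\psi(x)\le f(x)$ whenever $x\in K\cap U$, $\psi$ is of class $C^2$ near $x$, $\nabla\psi(x)\ne0$, and $\psi|_K$ has
a local maximum at $x$. We omit $U$ when $K\subset U$.
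\end{definition}

For example, a closed ball of radius $r$ satisfies $\HH\le(d-1)/r$.

\begin{lemma}\label{lem_visc}
Let $E\subset\R^d$ have locally finite perimeter and let $f\in C(U)$. Assume that
$P(E;B)\le P(E\setminus D;B)+\int_Df$ for all balls $B\Subset U$ and all $D\subset E$ with $D\Subset B$. Then
$\HH(\spt E)\le f$ in $U$.
\end{lemma}

\begin{proof}
Suppose that the condition fails for $\psi$ at $x$, with $\psi(x)=0$. After subtracting $|y-x|^4$ from $\psi$, we find a
ball $B\Subset U$ centred at $x$ such that $\nabla\psi\neq0$ and $\Delta_1\psi>f$ in $\overline B$, and
$\psi(y)\le-|y-x|^4$ on $B\cap\spt E$. For small $\eta>0$ the set $D:=E\cap B\cap\{\psi>-\eta\}$ has positive measure and
$D\Subset B$. For a.e.\ such $\eta$, the divergence theorem for $\nabla\psi/|\nabla\psi|$ gives
\[
\int_Df<\int_D\Delta_1\psi\le P(E;B\cap\{\psi>-\eta\})-\mathcal H^{d-1}(E\cap B\cap\{\psi=-\eta\})
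=P(E;B)-P(E\setminus D;B),
\]
a contradiction.
\end{proof}

\begin{lemma}[A two-point inequality]\label{lem_two}
For $i=0,1$ let $\HH(K_i)\le f_i$ near a point $x_i\in K_i$, and let $t_i\in\R\setminus\{0\}$. Let $\psi$ be of class $C^2$
near $z:=t_0x_0+t_1x_1$, with $\nabla\psi(z)\neq0$. Assume that $\psi(t_0y_0+t_1y_1)$ has a local maximum on
$K_0\times K_1$ at $(x_0,x_1)$. Then, for all $c_0,c_1\in\R$,
\[
(t_0c_0+t_1c_1)^2\,\Delta_1\psi(z)\le|t_0|\,c_0^2f_0(x_0)+|t_1|\,c_1^2f_1(x_1).
\]
\end{lemma}

\begin{proof}
Put $\varphi(y_0,y_1):=-\psi(t_0y_0+t_1y_1)$, $Q:=D^2\varphi(x_0,x_1)$ and $p:=\nabla\psi(z)$. We apply the theorem on sums
\cite[Theorem 3.2]{CIL92} to the zero functions on the locally compact sets $K_i$. For each $\eta>0$ it provides
symmetric matrices $X_i$ with
\[
(-t_ip,X_i)\in\overline J^{2,+}_{K_i}0\,(x_i),\qquad \operatorname{diag}(X_0,X_1)\le Q+\eta Q^2 .
\]
If $(q,X)\in J^{2,+}_{K_i}0\,(x)$ and $\eps>0$, then $-q\cdot(y-x)-\frac12(X+\eps I)(y-x)\cdot(y-x)$ has a local maximum on
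$K_i$ at $y=x$. For $q\ne0$ and $x$ near $x_i$, Definition \ref{def_visc} thus gives $-\tr_{q^\perp}X\le|q|f_i(x)$. By continuity,
\[
-\tr_{p^\perp}X_i\le|t_i|\,|p|\,f_i(x_i).
\]
We test the matrix inequality with $(c_0\xi,c_1\xi)$ and sum over an orthonormal basis $\{\xi\}$ of $p^\perp$:
\[
c_0^2\tr_{p^\perp}X_0+c_1^2\tr_{p^\perp}X_1\le-(t_0c_0+t_1c_1)^2\,|p|\,\Delta_1\psi(z)+C\eta .
\]
The claim follows as $\eta\to0$.
\end{proof}

\section{A representation formula: proof of the concavity results}\label{sec_rep}

Let $(\Omega,a)$ be admissible. We regard $a$ as a function on $\Omega\times\R$ independent of the last variable, and we
define, for $x\in\Omega$,
\begin{equation}\label{eq_R}
R(x):=\sup\big\{r>0\mid \hbox{there is a compact $K\subset\Omega\times\R$ with $(x,0)\in K$ and }\HH(K)\le a/r\big\}.
\end{equation}
Taking for $K$ a ball of $\R^{N+1}$, we see that
\begin{equation}\label{eq_ball}
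R\ge\frac sN\min_{\overline B}a\quad\hbox{on every closed ball $\overline B\subset\Omega$ of radius $s$.}
\end{equation}

\begin{theorem}\label{thm_rep}
The function $\rho$ defined in \eqref{eq_rho}, its essential lower limit $\rho_*$, and $R$ coincide a.e.\ in $\Omega$.
Moreover $0<R\le\rho_*\le1/h_a(\Omega)$ everywhere in $\Omega$.
\end{theorem}

\begin{proof}
For $F\subset\Omega\times\R$ let $\hat J_\mu(F):=P(F)-\mu\int_Fa$, the perimeter being taken in $\R^{N+1}$, and let
$F_s:=\{x\mid(x,s)\in F\}$. Since $P(F)\ge\int P(F_s)\,ds$, we have
\begin{equation}\label{eq_slice}
\hat J_\mu(F)\ge\int_\R J_\mu(F_s)\,ds .
\end{equation}
As $\rho_*\le\rho$ a.e., it suffices to prove that $R\le\rho_*$ everywhere and $\rho\le R$ a.e.

\smallskip
\emph{Step 1: $R\le\rho_*$.} Let $K\subset\Omega\times\R$ be compact and non-empty, with $\HH(K)\le\lambda a$. Let $K'$ be its
projection on $\Omega$, and let $\mu>\lambda$. We must show that $\rho_*\ge1/\mu$ on $K'$. After a vertical translation,
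$K\subset\Omega\times(1,T-1)$ for some $T$. Choose $0<d<\min\{1,\dist(K',\partial\Omega)\}$ such that
\begin{equation}\label{eq_d}
\lambda a(x)<\mu a(y)\qquad\hbox{whenever }x\in K',\ |x-y|\le d .
\end{equation}
For $L>T$ let $F$ minimize $\hat J_\mu$ under the constraint $\Omega\times(0,T)\subset F\subset\Omega\times(0,L+T)$, and put
$G:=\spt(\R^{N+1}\setminus F)$. Enlarging $F$ inside $\Omega\times(0,L+T)$ respects the constraint. Hence Lemma
\ref{lem_visc} gives $\HH(G)\le-\mu a$ in this cylinder.

The function $D(\tau):=\dist(K+\tau e_{N+1},G)$ is continuous on $[0,L]$, and $D(0)\ge d$. Suppose that $0<D(\tau)<d$ for
some $\tau$, and let $X\in K+\tau e_{N+1}$ and $Y\in G$ realize the distance. Then $Y\in\Omega\times(0,L+T)$. Lemma
\ref{lem_two} with $\psi=-|\cdot|$, $t_0=1$, $t_1=-1$ and $c_0=c_1=1$ gives $0\le\lambda a(X)-\mu a(Y)$, against
\eqref{eq_d}. Therefore $D\ge d$ on $[0,L]$, and
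\[
O\times(T,L)\subset F,\qquad\hbox{where }O:=K'+B_d .
\]
Let $j:=J_\mu(\Omega_\mu)$ and $j_O:=\min\{J_\mu(E)\mid O\subset E\subset\Omega\}$. We use \eqref{eq_slice}, and compare $F$ with
$(\Omega\times(0,T))\cup(\Omega_\mu\times(0,L+T))$:
\[
(L-T)j_O+2Tj\le\hat J_\mu(F)\le Lj+C,
\]
with $C$ independent of $L$. Letting $L\to\infty$ we get $j_O\le j$. So some minimizer of $J_\mu$ contains $O$, and by
\eqref{eq_level} $\rho\ge1/\mu$ a.e.\ in the neighbourhood $O$ of $K'$.

\smallskip
\emph{Step 2: $\rho\le R$ a.e.} Fix $\mu>0$. Since $\partial\Omega$ is Lipschitz, there are open sets $U_k\Subset\Omega$ with
$|\Omega\setminus U_k|\to0$ and $P(U_k)\to P(\Omega)$. The sets $E^k:=\Omega_\mu\cap U_k$ satisfy
\[
P(E^k)\le P(\Omega_\mu)+P(U_k)-P(\Omega_\mu\cup U_k)\le P(\Omega_\mu)+o(1)
\]
by lower semicontinuity, so they form a minimizing sequence for $J_\mu$. Let $F^k$ minimize $\hat J_\mu$ among the subsets
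of $U_k\times(0,k)$. By Lemma \ref{lem_visc}, $\HH(\spt F^k)\le\mu a$. This property is invariant under vertical
translations, so $R\ge1/\mu$ on the projection of $\spt F^k$. By \eqref{eq_slice} and comparison with $E^k\times(0,k)$,
\[
\frac1k\int_0^kJ_\mu(F^k_s)\,ds\le J_\mu(E^k)+\frac{2|\Omega|}k .
\]
Hence we can select slices $S^k$ of $F^k$ which form a minimizing sequence for $J_\mu$ and on which $R\ge1/\mu$ a.e. A
subsequence of $\chi_{S^k}$ converges a.e.\ to the characteristic function of a minimizer. By \eqref{eq_level},
$R\ge1/\mu$ a.e.\ in $\{\rho>1/\mu\}$. We conclude by letting $\mu$ range over the positive rationals.
\end{proof}

From now on $\rho=\rho_*$, as agreed in the Introduction. For $a\equiv1$, Theorem \ref{thm_rep} and \eqref{eq_ball} contain
the bounds $\dist(x,\partial\Omega)/N\le u^\gamma(x)\le1/h(\Omega)$ of \cite[Theorem 1.1]{GPS26}.

\begin{proof}[Proof of Theorem \ref{thm_BBL}]
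Let $K_i\subset\Omega^i\times\R$ be compact, with $(x_i,0)\in K_i$ and $\HH(K_i)\le a_i/r_i$. The set $K:=(1-t)K_0+tK_1$ is a
compact subset of $\Omega\times\R$, and it contains $(x_t,0)$, where $x_t:=(1-t)x_0+tx_1$.

Let $\psi$ be a test function for $K$ at a point $Z=(1-t)Y_0+tY_1$, with $Y_i\in K_i$. We apply Lemma \ref{lem_two} with
$t_0=1-t$, $t_1=t$ and $c_i=r_i/a_i(Y_i)$. It gives $M_1(c_0,c_1)^2\Delta_1\psi(Z)\le M_1(c_0,c_1)$. By \eqref{eq_holder},
\[
\Delta_1\psi(Z)\le\frac1{M_1(c_0,c_1)}\le\frac{M_\theta(a_0(Y_0),a_1(Y_1))}{M_{\theta^*}(r_0,r_1)}
\le\frac{a(Z)}{M_{\theta^*}(r_0,r_1)} .
\]
Thus $\HH(K)\le a/M_{\theta^*}(r_0,r_1)$, and therefore $R(x_t)\ge M_{\theta^*}(R_0(x_0),R_1(x_1))$.

We apply this inequality at the points $x_i+w$ and take the essential lower limit as $w\to0$. By Theorem \ref{thm_rep}
we get $\rho(x_t)\ge M_{\theta^*}(\rho_0(x_0),\rho_1(x_1))$. By Proposition \ref{prop_sol}, this is the claim.
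\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conc}]
The implication $(i)\Rightarrow(ii)$ is Theorem \ref{thm_BBL} with three equal pairs. To prove the converse we compute
$\rho$ on thin truncated cones. We may assume $\theta<+\infty$, because $(ii)$ for $\theta=+\infty$ implies $(ii)$ for every
finite $\theta$, and $M_\theta\to M_{+\infty}$ as $\theta\to+\infty$.

Fix $x_0\ne x_1$ in $U$. Let $n:=N-1$, and choose coordinates $(s,y)\in\R\times\R^n$ with $x_0=(0,0)$ and $x_1=(l,0)$. Let
$b$ be the affine function on $[0,l]$ with $b(0)=a(x_0)^\theta$ and $b(l)=a(x_1)^\theta$. Put
\[
Q^\eps:=\{(s,y)\mid 0<s<l,\ |y|<\eps b(s)\}.
\]
This set is convex, and $Q^\eps\Subset U$ for small $\eps$. Let $\rho_\eps$ be the function \eqref{eq_rho} of $(Q^\eps,a)$. We claim that
\begin{equation}\label{eq_thin}
\frac{\rho_\eps(s,\eps y)}\eps\longrightarrow f(s):=\frac{b(s)\,a(s,0)}n\qquad\hbox{in measure on }Q^1,\hbox{ as }\eps\to0.
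\end{equation}

Fix $\Lambda>0$ and set $q(s):=n/b(s)-\Lambda a(s,0)$. For $E\subset Q^\eps$ let $\tilde E:=\{(s,y)\mid(s,\eps y)\in E\}$. The
Cheeger constant of a ball of radius $r$ in $\R^n$ is $n/r$. Slicing at fixed $s$, we thus get
\[
\eps^{1-n}J_{\Lambda/\eps}(E)\ge\int_{\tilde E}q-o(1),\qquad\hbox{uniformly in }E.
\]
On the other hand, let $E=Q^\eps\cap\{s\in I\}$, with $I$ a fixed finite union of intervals. Then
$\eps^{1-n}J_{\Lambda/\eps}(E)\to\int_{\tilde E}q$, because the flat ends of $E$ have area $O(\eps^n)$. We let $I$ exhaust
$\{q<0\}$. It follows that the minimizers $E_\eps$ of $J_{\Lambda/\eps}$ satisfy
\[
\int_{\tilde E_\eps\triangle(Q^1\cap\{q<0\})}|q|=\int_{\tilde E_\eps}q-\int_{Q^1\cap\{q<0\}}q\longrightarrow0 .
\]
Since $\{q<0\}=\{f>1/\Lambda\}$, the sets $\tilde E_\eps$ converge in measure to $Q^1\cap\{f>1/\Lambda\}$ for all but
countably many $\Lambda$. Together with \eqref{eq_level}, this proves \eqref{eq_thin}.

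By $(ii)$, the left-hand side of \eqref{eq_thin} is $\theta^*$-concave. Passing to an a.e.\ convergent subsequence, we see that
for each $t$ the function $f$ satisfies the $\theta^*$-concavity inequality at almost every pair of points. By continuity
it does so on all of $[0,l]$. Write $M:=M_\theta(a(x_0),a(x_1))$, so that $b(tl)=M^\theta$. Then
\[
M^\theta a((1-t)x_0+tx_1)=nf(tl)\ge M_{\theta^*}\big(a(x_0)^{1+\theta},a(x_1)^{1+\theta}\big)=M^{1+\theta},
\]
also when $\theta=0$ or $\theta=-1$. This is $(i)$.
\end{proof}

\section{Barriers at the boundary: proof of the regularity results}\label{sec_bdry}

In this section $n:=N-1$. Near a point of $\partial\Omega$ we use coordinates $(y,x_N)\in\R^n\times\R$ centred at that point,
with $e_N$ the inner normal, and we write $B'_s$ for the ball $\{|y|<s\}$ of $\R^n$. Let
\[
\MM v:=\dv\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=\tr\big(S(\nabla v)^2D^2v\big),
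\]
where $S(p)$ is a positive definite symmetric matrix depending smoothly on $p$. We use the comparison principle in the
following form, obtained by testing with $(w-\tilde v)^+$: for $w,\tilde v\in C^{1,1}(\overline{B'_s})$,
\begin{equation}\label{eq_comp}
w\le\tilde v\hbox{ on }\partial B'_s,\quad \MM\tilde v\le\MM w\hbox{ a.e.\ in }\{w>\tilde v\}
\qquad\Longrightarrow\qquad w\le\tilde v\hbox{ in }B'_s.
\end{equation}
If $t_i>0$, $\sum t_i=1$ and $\bar z=\sum t_iz_i$, then Taylor's formula and Jensen's inequality give, for $f$ defined on a ball,
\begin{equation}\label{eq_avg}
\Big|\sum t_if(z_i)-f(\bar z)\Big|\le C\|f\|_{\CC^\sigma}\Big(\sum t_i|z_i-\bar z|^2\Big)^{\sigma/2},\qquad0<\sigma\le2 .
\end{equation}

\subsection{The barrier}

The next lemma says that a graph passing at height $\delta$ above an obstacle can be pushed down to touch it, at a cost
$C\delta^{m/(m+2)}$ in mean curvature.

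\begin{lemma}\label{lem_barrier}
Let $m\in(0,2]$, $s\in(0,1]$ and $A>0$. There are $s'\in(0,s)$ and $\delta_0,C>0$, depending only on $n,m,s,A$, with the
following property. Let $\phi,v,g$ have norm at most $A$ in $\CC^{2+m}(B'_s)$, $C^{1,1}(B'_s)$ and $\CC^m(B'_s)$
respectively. Assume that, for some $\delta\in(0,\delta_0]$,
\[
\phi(0)=0,\quad\nabla\phi(0)=0,\quad v\ge\phi,\quad v(0)\le\delta,\quad\MM v\le g\ \hbox{ a.e.}
\]
Then there is $\tilde v\in C^{1,1}(\overline{B'_{s'}})$ such that $\tilde v\ge\phi$, $\tilde v(0)=0$, $\tilde v\ge v$ on
$\partial B'_{s'}$, and
\begin{equation}\label{eq_barrier}
\tilde v\ge v-C\delta^{\frac2{m+2}},\qquad\MM\tilde v\le g+C\delta^{\frac m{m+2}}\quad\hbox{a.e.\ in }B'_{s'}.
\end{equation}
If $D^2\phi$ and $g$ are only bounded by $A$ and have a given modulus of continuity, the same holds with the two errors in
\eqref{eq_barrier} replaced by any prescribed $\eta>0$, for $\delta_0$ depending also on $\eta$ and on the modulus.
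\end{lemma}

\begin{proof}
Put $\tau:=\delta^{1/(m+2)}$ and $\eps:=L\tau^m$. The number $L\ge1$ will be chosen large, and then $\delta_0$ small; in
particular $\eps\le1$. The constants $C$ in this proof do not depend on $L$. Since $m\le2$,
\begin{equation}\label{eq_scales}
\sqrt\delta\le\tau^{\max\{m,1\}},\qquad\delta/\eps\le\tau^2\le\tau^m=\eps/L .
\end{equation}

\emph{Step 1: Legendre transforms.} Let $k:=A+1$, $\Lambda:=2A+3$ and
\[
\Phi:=\phi+\tfrac k2|y|^2,\qquad V:=v+\eps|y|^2+\tfrac k2|y|^2 .
\]
The Hessians of $\Phi$ and $V$ lie between $I$ and $\Lambda I$. Let $V^*(q):=\max_{|y|\le s}(q\cdot y-V(y))$, and define $\Phi^*$
likewise. These functions are of class $C^{1,1}$ on $\R^n$, with Hessians between $0$ and $I$. Moreover $\Phi^*(0)=0$ and
$\nabla\Phi^*(0)=0$. The difference $W:=\Phi^*-V^*$ satisfies $W\ge0$, $|D^2W|\le1$ and $W(0)=\min V\le\delta$. Hence
\begin{equation}\label{eq_Wup}
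|\nabla V^*(0)|=|\nabla W(0)|\le\sqrt{2\delta},\qquad W(q)\le2\delta+|q|^2 .
\end{equation}
For small $\delta$, the maps $\nabla V^*$ and $\nabla\Phi^*$ therefore send $B'_{s/2}$ into $B'_s$, and there they are the inverses
of $\nabla V$ and $\nabla\Phi$. So $D^2V^*\ge I/\Lambda$ in $B'_{s/2}$ and $\|\Phi^*\|_{\CC^{2+m}(B'_{s/2})}\le C$. As $\nabla V$ vanishes
at $\nabla V^*(0)$, we also have
\begin{equation}\label{eq_gradV}
|\nabla V(y)|\le\Lambda\big(|y|+\sqrt{2\delta}\big)\qquad\hbox{in }B'_s.
\end{equation}
Let $q\in B'_{s/2}$ and $y=\nabla V^*(q)$. Then $W(q)\ge V(y)-\Phi(y)\ge\eps|y|^2$, and \eqref{eq_gradV} gives
\begin{equation}\label{eq_Wlow}
\eps|q|^2\le C\big(W(q)+\delta\big).
\end{equation}

\emph{Step 2: choice of the translations.} We apply Carath\'eodory's theorem to the convex envelope of $W$ on
$\overline{B'_{s/4}}$ at the origin. It gives finitely many points $q_i\in\overline{B'_{s/4}}$, weights $t_i>0$ and an affine
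function $\ell$ such that
\[
\sum t_i=1,\qquad\sum t_iq_i=0,\qquad\ell\le W\hbox{ on }\overline{B'_{s/4}},\qquad\ell(q_i)=W(q_i).
\]
In particular $0\le\ell(0)\le\delta$. Using \eqref{eq_Wup} on the sphere $|q|=\sqrt\delta$, we get $|\nabla\ell|\le3\sqrt\delta$. By
\eqref{eq_Wlow}, $\eps|q_i|^2\le C(\ell(q_i)+\delta)$. We use this inequality first on average, and then for each $i$:
\begin{equation}\label{eq_qi}
\sum t_i|q_i|^2\le C\delta/\eps\le C\tau^2,\qquad|q_i|\le C\sqrt\delta/\eps\le C/L .
\end{equation}
We take $L$ so large that $|q_i|\le s/8$.

\emph{Step 3: averaging.} On $\overline{B'_{s/8}}$ define
\[
\Psi(q):=\Phi^*(q)-\sum t_i(W-\ell)(q+q_i)=\sum t_iV^*(q+q_i)+e(q),
\]
where $e(q):=\Phi^*(q)-\sum t_i\Phi^*(q+q_i)+\ell(q)$. The first expression shows that $\Psi\le\Phi^*$, with equality at
the origin. Hence $\Psi(0)=0$ and $\nabla\Psi(0)=0$. By \eqref{eq_avg}, \eqref{eq_scales} and \eqref{eq_qi},
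\begin{equation}\label{eq_e}
|\nabla e|\le C\tau^{\max\{m,1\}},\qquad|D^2e|\le C\tau^m .
\end{equation}
So $I/(2\Lambda)\le D^2\Psi\le2I$ for small $\delta$. Since $\Phi^*$ is convex and $D^2V^*\le I$, we also have
\begin{equation}\label{eq_Psi}
\Psi\le V^*+C\tau^2+\ell .
\end{equation}
Let $s':=s/(32\Lambda)$ and, for $|y|\le s'$,
\[
\tilde v(y):=\max_{|q|\le s/8}\big(q\cdot y-\Psi(q)\big)-\tfrac k2|y|^2 .
\]
As $\overline{B'_{s'}}\subset\nabla\Psi(B'_{s/8})$, the maximum is attained at $q=(\nabla\Psi)^{-1}(y)$. Thus $\tilde v\in C^{1,1}$
and $\tilde v(0)=0$. The points $q=\nabla\Phi(y)$ and $q=\nabla V(y)$ are both admissible in the maximum. The first one gives
$\tilde v\ge\phi$. By \eqref{eq_Psi} and \eqref{eq_gradV}, the second one gives
\[
\tilde v\ge v+\eps|y|^2-C\tau^2-C\sqrt\delta\,|y|\ge v+\tfrac\eps2|y|^2-C\tau^2 .
\]
This proves the first inequality in \eqref{eq_barrier}. Since $\tau^2\le\eps/L$, it also shows that $\tilde v\ge v$ on
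$\partial B'_{s'}$ for large $L$. We now fix $L$.

\emph{Step 4: the mean curvature.} For $X>0$ let $G(p,X):=\tr\big(S(p)X^{-1}S(p)\big)-k\tr S(p)^2$. The maps $\nabla V^*$ and
$\nabla\Psi$ are bi-Lipschitz on the balls under consideration, so they preserve null sets. For a.e.\ $q\in B'_{s/8}$ put
\[
y_i:=\nabla V^*(q+q_i),\qquad p_i:=q+q_i-ky_i,\qquad X_i:=D^2V^*(q+q_i).
\]
At $y_i$ the function $v+\eps|y|^2$ has gradient $p_i$ and Hessian $X_i^{-1}-kI$. Therefore
$G(p_i,X_i)\le g(y_i)+C\eps$.

Let $\bar y,\bar p,\bar X$ be the averages with weights $t_i$. Since $\nabla V^*$ is Lipschitz, \eqref{eq_qi} gives
$\sum t_i(|y_i-\bar y|^2+|p_i-\bar p|^2)\le C\tau^2$. The function
\[
(S,X)\mapsto\tr(SX^{-1}S)=\max_Z\tr(2Z^TS-Z^TXZ)
\]
is jointly convex. We combine this with \eqref{eq_avg}, applied to $S$ and $\tr S^2$ with $\sigma=2$ and to $g$ with $\sigma=m$:
\[
G(\bar p,\bar X)\le\sum t_iG(p_i,X_i)+C\tau^2\le g(\bar y)+C\eps .
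\]
Finally, suppose that $y:=\nabla\Psi(q)=\bar y+\nabla e(q)$ lies in $B'_{s'}$. By \eqref{eq_e},
\[
\MM\tilde v(y)=G\big(\bar p-k\nabla e(q),\bar X+D^2e(q)\big)\le G(\bar p,\bar X)+C\tau^m,
\]
and $|g(\bar y)-g(y)|\le C|\nabla e(q)|^{\min\{m,1\}}\le C\tau^m$. Hence $\MM\tilde v\le g+C\eps$ a.e., which completes the
proof of \eqref{eq_barrier}.

For the last assertion, we repeat the construction with $\eps$ a fixed small multiple of $\eta$ and $\tau^2:=\delta/\eps$. As
$\delta\to0$, we have $\max|q_i|\le C\sqrt\delta/\eps\to0$. By uniform continuity, $\nabla e$, $D^2e$ and $g(y_i)-g(y)$ then tend
to zero uniformly, and this replaces \eqref{eq_e} and the use of \eqref{eq_avg} for $g$.
\end{proof}

\subsection{Smooth domains}

We need the $C^{1,1}$ regularity of minimizers near $\partial\Omega$. It is classical (see \cite{BrKi74,StZi97,CCN10}); we
recall the argument to show that the constants are uniform.

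\begin{lemma}\label{lem_graph}
Let $\partial\Omega\in C^2$, let $a$ be H\"older continuous on $\overline\Omega$, and let $\lambda_0>0$. There are $s\in(0,1]$ and $\delta_1,A>0$
with the following property. Let $x\in\partial\Omega$ and $\lambda\le\lambda_0$ satisfy $\dist(x,\spt\Omega_\lambda)\le\delta_1$. Then,
in the cylinder $B'_s\times(-s,s)$ centred at $x$, the sets $\Omega$ and $\Omega_\lambda$ are the epigraphs of functions
$\phi\le v_\lambda$ with values in $(-s,s)$. Moreover $\|v_\lambda\|_{C^{1,1}(B'_s)}\le A$ and
\begin{equation}\label{eq_obstacle}
\MM v_\lambda\le\lambda a(y,v_\lambda)\quad\hbox{a.e., with equality in }\{v_\lambda>\phi\}.
\end{equation}
\end{lemma}

\begin{proof}
Extend the outer normal of $\Omega$ to a compactly supported $C^1$ field of length at most one. The divergence theorem on
$F\setminus\Omega$ gives $P(F\cap\Omega)\le P(F)+C|F\setminus\Omega|$. Hence
\begin{equation}\label{eq_almost}
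P(\Omega_\lambda)\le P(F)+C|F\triangle\Omega_\lambda|\qquad\hbox{for all bounded }F\subset\R^N,\ \lambda\le\lambda_0 .
\end{equation}
Arguing by contradiction, it is enough to find uniform constants along a subsequence of any sequence of points $x_j\in\partial\Omega$ and
minimizers $E_j$ with $\dist(x_j,\spt E_j)\to0$. By the compactness of sets satisfying \eqref{eq_almost}
\cite[Section 21.5]{Mag12}, we may assume that $x_j\to x$ and $E_j\to E\subset\Omega$, where $E$ satisfies \eqref{eq_almost} and
$x\in\partial E$. A tangent cone to $E$ at $x$ is a non-trivial minimizing cone contained in a half-space, so it is that
half-space \cite[Theorem 15.5]{Giu84}. Thus the excess of $E$ at $x$, in the direction normal to $\partial\Omega$, is as small as
we wish at some small scale. The same then holds for $E_j$, for large $j$. By the small excess theorem
\cite[Theorem 26.3]{Mag12}, in a cylinder of fixed size $E_j$ is the epigraph of a function $v$ with bounded $C^{1,1/4}$ norm.

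The first variation gives \eqref{eq_obstacle}, and \eqref{eq_almost} gives $|\MM v|\le C$. So $v\in W^{2,p}_{loc}$ for all
$p<\infty$, and the non-negative function $w:=v-\phi$ satisfies $|\tr(S(\nabla v)^2D^2w)|\le C$. On $\{w=0\}$ we have
$D^2v=D^2\phi$ a.e. Let $y$ be at a small distance $d>0$ from $\{w=0\}$, with nearest point $y_0$. Harnack's inequality gives
$w\le Cd^2$ for $|\cdot-y_0|\le2d$, so there $v$ differs from the tangent plane of $\phi$ at $y_0$ by at most $Cd^2$. The
interior Schauder estimate for the equation in \eqref{eq_obstacle} now gives $|D^2v(y)|\le C$. Far from $\{w=0\}$ it applies
directly. We refer to \cite[Chapters 6 and 9]{GiTr01} for these linear estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
We start with $(ii)$, and put $\beta:=\frac m{m+2}$. By the interior ball condition, \eqref{eq_ball} and Theorem \ref{thm_rep},
$1/\rho$ is bounded above and away from zero. Fix $\lambda_0>\sup(1/\rho)+1$ and apply Lemma \ref{lem_graph}. Let
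$\lambda\le\lambda_0-1$ and
\[
\mu:=\lambda+C_1\delta^\beta,
\]
where $C_1$ will be large, and then $\delta$ small; in particular $\mu\le\lambda_0$.

\smallskip
\emph{Step 1: near the boundary.} Let $x\in\partial\Omega$ with $\dist(x,\spt\Omega_\lambda)\le\delta$. In coordinates centred at $x$
we have $\phi\le v_\mu\le v_\lambda$ and $v_\lambda(0)\le C\delta$. The function $g(y):=\lambda a(y,v_\lambda(y))$ is bounded in
$\CC^m$, because $v_\lambda$ is bounded in $C^{1,1}$ and $m\le2$. Let $\tilde v$ be the function that Lemma \ref{lem_barrier}
associates with $v_\lambda$. In $\{v_\mu>\tilde v\}$ we have $v_\mu>\phi$ and $0\le v_\lambda-v_\mu\le C\delta^{2/(m+2)}$. Hence,
a.e.\ in this set,
\[
\MM v_\mu=\mu a(y,v_\mu)\ge g+\big(C_1\min a-C\big)\delta^\beta\ge\MM\tilde v,
\]
provided $C_1$ is large. By \eqref{eq_comp}, $v_\mu(0)\le\tilde v(0)=0$. So the normal segment $\{0\}\times(0,s)$ issuing
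from $x$ lies in the interior of $\Omega_\mu$.

\smallskip
\emph{Step 2: translations.} Let $|z|\le\delta/2$, $E:=\Omega_\lambda+z$ and $D:=(E\cap\Omega)\setminus\Omega_\mu$. Consider a point of
$\Omega\cap\spt E$ at distance at most $\delta/2$ from $\partial\Omega$. Step 1 applies to its projection on $\partial\Omega$, so the point
is interior to $\Omega_\mu$. Therefore $D\Subset\Omega$ up to a null set, and submodularity relative to $\Omega$ gives
\[
P(E\setminus D)+P(\Omega_\mu\cup D)\le P(E)+P(\Omega_\mu).
\]
By the minimality of $\Omega_\mu$ and of $\Omega_\lambda$,
\[
\mu\int_Da(x)\,dx\le P(\Omega_\mu\cup D)-P(\Omega_\mu)\le P(E)-P(E\setminus D)\le\lambda\int_Da(x-z)\,dx .
\]
Since $|a(x)-a(x-z)|\le C\delta^{\min\{m,1\}}\le C\delta^\beta$, for large $C_1$ this forces $|D|=0$. Thus
$(\Omega_\lambda+z)\cap\Omega\subset\Omega_\mu$ for every $\lambda\le\lambda_0-1$, which means that
\[
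\frac1{\rho(x+z)}\le\frac1{\rho(x)}+C_1\delta^\beta\qquad\hbox{for a.e.\ }x\in\Omega\cap(\Omega-z).
\]
Averaging over small balls, we get the same inequality for any two Lebesgue points of $1/\rho$ at distance at most
$\delta/2$. Hence $1/\rho\in C^{0,\beta}(\overline\Omega)$, and $(ii)$ follows.

\smallskip
To prove $(i)$, fix $\eta\in(0,1)$ and put $\mu:=\lambda+\eta$. By the last assertion of Lemma \ref{lem_barrier}, both steps apply
for all $\delta$ below a threshold independent of $\lambda$ and $x$. So $1/\rho$ is uniformly continuous in $\Omega$.
Statement $(iii)$ is proved in Examples \ref{ex_C11} and \ref{ex_sharp}.
\end{proof}

\subsection{Convex domains}

Let $\Omega$ be convex and $a\equiv1$. We use the following known facts (see \cite[Propositions 2.4 and 2.7]{AlCa09} and
\cite[Section 1 and Remark 4.1]{GPS26}). For $\lambda>h(\Omega)$ the minimizer is unique, and it is the open convex set
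$\Omega_\lambda=\{|H_\Omega|<\lambda\}$. Its boundary is of class $C^{1,1}$. The sum of its principal curvatures is at most
$\lambda$, with equality on $\partial\Omega_\lambda\cap\Omega$. Its closure is a union of closed balls of radius $1/\lambda$.

\begin{proof}[Proof of Theorem \ref{thm_convex}]
$(i)$ If $\lambda$ exceeds the left-hand side of \eqref{eq_osc}, then $\Omega=\Omega_\lambda$ near $x$, so
$(N-1)\kappa^*(x)\le\lambda$. This proves the inequality $\ge$.

Let now $\lambda$ exceed the right-hand side, and let $\mu>\lambda$. Then $x\in\partial\Omega_\lambda$. Near $x$, the sets
$\Omega,\Omega_\mu,\Omega_\lambda$ are the epigraphs of $C^{1,1}$ functions $\phi\le v_\mu\le v_\lambda$, which vanish at the origin
together with their gradients. Moreover $\MM\phi\le\lambda$ and $\MM v_\lambda\le\lambda$ a.e.\ near the origin. Let
$\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1$. For small $s$ define, in $B'_s$,
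\[
\zeta(y):=\chi\big(s\log(|y|/s)\big),\qquad\tilde v:=\phi+\zeta\,(v_\lambda-\phi).
\]
We have $|y||\nabla\zeta|+|y|^2|D^2\zeta|\le Cs$, $|v_\lambda-\phi|\le C|y|^2$ and $|\nabla(v_\lambda-\phi)|\le C|y|$. Therefore
$\Delta\tilde v\le(1-\zeta)\Delta\phi+\zeta\Delta v_\lambda+Cs$. The functions $\phi,v_\lambda,\tilde v$ have gradients $O(s)$ and bounded
Hessians, so on them $\MM$ and $\Delta$ differ by $O(s)$. Hence $\MM\tilde v\le\lambda+Cs<\mu$ for small $s$.

Since $\MM v_\mu=\mu$ in $\{v_\mu>\phi\}$, \eqref{eq_comp} gives $v_\mu\le\tilde v$. But $\tilde v=\phi$ near the origin. So
$\Omega_\mu=\Omega$ near $x$, and the left-hand side of \eqref{eq_osc} is at most $\mu$. This proves \eqref{eq_osc}. The last
assertion follows because the lower limit in \eqref{eq_osc} equals $\inf\{\lambda\mid x\in\overline{\Omega_\lambda}\}$.

\smallskip
$(ii)$ Let $\omega(\delta)$ be the supremum in the statement. If $u$ is not uniformly continuous, $\omega$ is bounded away from
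zero and there is nothing to prove. So assume that $\rho\in C(\overline\Omega)$.

For $\lambda>h(\Omega)$ the set $\overline{\Omega_\lambda}$ meets $\partial\Omega$, since otherwise its small translates would be
minimizers too. Hence $\max_{\partial\Omega}\rho=1/h(\Omega)$. Since $\rho$ is concave and non-constant,
$\min_{\partial\Omega}\rho<1/h(\Omega)$. We can thus find $r_1\in(0,1/h(\Omega))$ and a curve in $\partial\Omega$, of finite length $l$,
on which $\rho\ge r_1$ and whose endpoints carry the values $1/h(\Omega)$ and $r_1$. Dividing it into $j$ equal arcs, we find
$x,y\in\partial\Omega$ with
\[
|x-y|\le l/j,\qquad u(x)-u(y)\ge c/j,\qquad\rho(x)\ge r_1 .
\]
For $r\in(r_1/2,\rho(x))$, the point $x$ belongs to a closed ball $\overline{B_r(z)}\subset\overline{\Omega_{1/r}}$, on which
$\rho\ge r$. The tangent plane to this ball at $x$ supports $\Omega$, so $(y-x)\cdot(z-x)\ge0$. It follows that
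$|y-z|^2\le r^2+|x-y|^2$, and the distance of $y$ from the ball is at most $|x-y|^2/(2r)\le l^2/(r_1j^2)$. Letting
$r\to\rho(x)$ we obtain $\omega\big(l^2/(r_1j^2)\big)\ge c/j$ for every $j$. As $\omega$ is non-decreasing, the claim follows.
\end{proof}

\section{Some open problems}\label{sec_open}

Our arguments are specific to the $1$-Laplacian, and they say nothing about the questions for $p>1$ raised in
\cite[Section 5.3]{GPS26}. For $p=1$ we leave the following two.

\begin{oproblem}[Equality cases]
For which domains and weights does equality hold in Theorem \ref{thm_BBL} at a given pair of points, or in the inequality
for the weighted Cheeger constants?
\end{oproblem}

\begin{oproblem}[Anisotropic perimeters]
Does Theorem \ref{thm_reg} have an analogue for crystalline perimeters? The proof of Lemma \ref{lem_barrier} uses the
smoothness of the operator.
\end{oproblem}

\appendix
\section{Examples}\label{sec_ex}

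In both examples $N\ge2$ is arbitrary, $a\equiv1$, and $\Omega$ is convex and contains the unit ball $B_1$. By
\eqref{eq_ball} and Theorem \ref{thm_rep}, we then have $|H_\Omega|\le N$ in $B_1$.

\begin{example}[Discontinuity on a $C^{1,1}$ domain]\label{ex_C11}
Let $\xi_j$ be distinct unit vectors converging to a vector $\xi$ different from all of them. Choose $\eta_j>0$, $\eta_j\to0$,
so small that the points $z_j:=(\frac34+\eta_j)\xi_j$ satisfy $z_j\cdot\xi_i\le\frac34$ for all $i\ne j$. Let $Q$ be the convex
hull of $\overline{B_{3/4}}$ and the points $z_j$, and put
\[
\Omega:=Q+B_{1/4}.
\]
Being an outer parallel set of a convex body, $\Omega$ is of class $C^{1,1}$. We have $B_1\subset\Omega\subset\{x\cdot\xi<1\}$, so
$\xi\in\partial\Omega$ and $\liminf_{y\to\xi}|H_\Omega(y)|\le N$.

For every direction close to $\xi_j$, the point of $Q$ farthest in that direction is $z_j$. So $\partial\Omega$ coincides with a sphere
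of radius $\frac14$ near the point $(1+\eta_j)\xi_j$. These points converge to $\xi$, whence $\kappa^*(\xi)\ge4$. By
\eqref{eq_osc}, $\limsup_{y\to\xi}|H_\Omega(y)|\ge4(N-1)>N$. Neither $H_\Omega$ nor $u$ has a limit at $\xi$.
\end{example}

\begin{example}[Sharpness of the exponent]\label{ex_sharp}
For $m=2$, apply Theorem \ref{thm_convex}$(ii)$ to the ellipsoid with semi-axes $3,1,\dots,1$. It is not calibrable, since
$(N-1)\kappa^*=3(N-1)>N$ at its vertices and \eqref{eq_osc} holds.

For $m\in(0,2)$ we rotate the planar domain of \cite[Example A.1$(v)$]{GPS26}:
\[
\Omega:=\Big\{(x_1,y)\in\R\times\R^{N-1}\ \Big|\ \frac{x_1^2}9+|y|^2-|y|^{m+2}+|y|^{2m+2}<1\Big\}.
\]
The second derivative of $s^2-s^{m+2}+s^{2m+2}$ is a quadratic polynomial in $s^m$ with negative discriminant, so $\Omega$ is
convex. Moreover $\partial\Omega\in\CC^{2+m}$, and all principal curvatures at the vertex $(3,0)$ equal $3$. By Theorem
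\ref{thm_reg}$(i)$ and \eqref{eq_osc}, the continuous extension of $|H_\Omega|$ is at least $3(N-1)$ at the vertex.

Let $\tau>0$ be small and $z:=(\frac83-\tau,0)$. For a boundary point $x=(3-\sigma,y)$ we have $|y|\le1$, and $|y|^2\sim\frac23\sigma$ as
$\sigma\to0$. Hence
\[
|x-z|^2-\big(\tfrac13+\tau\big)^2=-2\tau\sigma+\tfrac89\sigma^2+|y|^{m+2}-|y|^{2m+2}
\ge-2\tau\sigma+c\,\sigma^{\frac{m+2}2}\ge-C\tau^{\frac{m+2}m}.
\]
So, with $\delta:=C'\tau^{(m+2)/m}$ for a large constant $C'$, the closed ball with centre $z$ and radius $r:=\frac13+\tau-\delta$ lies in
$\Omega$. It contains the point $(3-\delta,0)$.

Let $\lambda>(N-1)/r$. Then $\lambda>N$, so $B_1\subset\Omega_\lambda$. Slide a closed ball of radius $r$ along the axis, from the
origin to $z$. It stays in $\Omega$, and it cannot touch $\partial\Omega_\lambda\cap\Omega$ from inside, because there the principal
curvatures add up to $\lambda>(N-1)/r$. So the ball remains in $\Omega_\lambda$, and
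\[
|H_\Omega(3-\delta,0)|\le\frac{N-1}r\le3(N-1)-c\,\delta^{\frac m{m+2}} .
\]
Thus neither $H_\Omega$ nor $u$ belongs to $C^{0,\beta}(\overline\Omega)$ for $\beta>\frac m{m+2}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AlCa09} F. Alter, V. Caselles, \emph{Uniqueness of the Cheeger set of a convex body}, Nonlinear Anal. \textbf{70} (2009), 32--44.

\bibitem{ACC05} F. Alter, V. Caselles, A. Chambolle, \emph{A characterization of convex calibrable sets in $\R^N$}, Math. Ann. \textbf{332} (2005), 329--366.

\bibitem{ALL97} O. Alvarez, J.-M. Lasry, P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. \textbf{76} (1997), 265--288.

\bibitem{Anz83} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. \textbf{135} (1983), 293--318.

\bibitem{BDG26} I. Bagagiolo, G. De Philippis, M. Goldman, \emph{Uniqueness and convexity of liquid drops in the large mass regime}, arXiv:2612.16779 (2026).

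\bibitem{BGT87} E. Barozzi, E. Gonzalez, I. Tamanini, \emph{The mean curvature of a set of finite perimeter}, Proc. Amer. Math. Soc. \textbf{99} (1987), 313--316.

\bibitem{BGLW08} H. H. Bauschke, R. Goebel, Y. Lucet, X. Wang, \emph{The proximal average: basic theory}, SIAM J. Optim. \textbf{19} (2008), 766--785.

\bibitem{BrKi74} H. Brezis, D. Kinderlehrer, \emph{The smoothness of solutions to nonlinear variational inequalities}, Indiana Univ. Math. J. \textbf{23} (1974), 831--844.

\bibitem{CaCo93} L. A. Caffarelli, A. C\'ordoba, \emph{An elementary regularity theory of minimal surfaces}, Differential Integral Equations \textbf{6} (1993), 1--13.

\bibitem{CaCh06} V. Caselles, A. Chambolle, \emph{Anisotropic curvature-driven flow of convex sets}, Nonlinear Anal. \textbf{65} (2006), 1547--1577.

\bibitem{CCN10} V. Caselles, A. Chambolle, M. Novaga, \emph{Some remarks on uniqueness and regularity of Cheeger sets}, Rend. Sem. Mat. Univ. Padova \textbf{123} (2010), 191--201.

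\bibitem{CIL92} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DGS19} V. De Cicco, D. Giachetti, S. Segura de Le\'on, \emph{Elliptic problems involving the $1$-Laplacian and a singular lower order term}, J. Lond. Math. Soc. \textbf{99} (2019), 349--376.

\bibitem{DPG22} G. De Philippis, M. Goldman, \emph{A two-point function approach to connectedness of drops in convex potentials}, Comm. Anal. Geom. \textbf{30} (2022).

\bibitem{Fto25} I. Ftouhi, \emph{The monotonicity of the Cheeger constant for parallel bodies}, J. Optim. Theory Appl. \textbf{206} (2025), Art. No. 44.

\bibitem{GPS26} M. Gallo, F. Petitta, M. Squassina, \emph{Optimal power concavity of the variational mean curvature via singular $1$-Laplace problems}, arXiv:2610.28321 (2026).

\bibitem{Gar02} R. J. Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

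\bibitem{GiTr01} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Giu78} E. Giusti, \emph{On the equation of surfaces of prescribed mean curvature}, Invent. Math. \textbf{46} (1978), 111--137.

\bibitem{Giu84} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, Basel, 1984.

\bibitem{GoMa94} E. Gonzalez, U. Massari, \emph{Variational mean curvatures}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{52} (1994), 1--28.

\bibitem{Ken85} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{LNS17} G. P. Leonardi, R. Neumayer, G. Saracco, \emph{The Cheeger constant of a Jordan domain without necks}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Art. No. 164.

\bibitem{Mag12} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, Cambridge, 2012.

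\bibitem{Mer18} G. Mercier, \emph{Continuity results for TV-minimizers}, arXiv:1605.09655 (2016).

\bibitem{PrSa24} A. Pratelli, G. Saracco, \emph{Cylindrical estimates for the Cheeger constant and applications}, arXiv:2402.09864 (2024).

\bibitem{Sal15} P. Salani, \emph{Combination and mean width rearrangements of solutions of elliptic equations in convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 763--783.

\bibitem{ScSc26} T. Schmidt, J. H. Sch\"utt, \emph{Variational mean curvatures for general $C^{1,\alpha}$ domains}, arXiv:2610.24224 (2026).

\bibitem{StZi97} E. Stredulinsky, W. P. Ziemer, \emph{Area minimizing sets subject to a volume constraint in a convex set}, J. Geom. Anal. \textbf{7} (1997), 653--677.

\bibitem{Whi16} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. \textbf{102} (2016), 501--535.

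\end{thebibliography}
\end{document}
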